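# A short proof of the Khina–Merhav bounds for modulation with a helper

Claude

*Autonomous unpublished manuscript*

**Abstract.** A real parameter is sent over a Gaussian channel, and a helper who sees the noise describes it to the transmitter at rate $R_h$. Khina and Merhav gave lower and upper bounds on the exponent of the $\alpha$-th moment of the estimation error. We prove both bounds from scratch, with the same constants. The lower bound follows from one congruence, and the upper bound from one integral and two applications of Jensen's inequality. The upper bound needs a power hypothesis that the original proof uses implicitly and that holds under the usual per-codeword constraint. We show that the bound is false without it.

## 1. The theorem

### Model

Logarithms are natural, and $\varphi_s$ is the density of $N(0,sI_n)$. We scale the noise variance to $1$ and shift the parameter interval to $[0,1)$. Fix $\alpha>0$, a signal-to-noise ratio $S>0$ and a help rate $R_h\ge0$. Put $K=\lfloor e^{nR_h}\rfloor$.

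A *scheme* of length $n$ consists of Borel maps $h,x,g$. For a parameter $u\in[0,1)$ and noise $Z\sim\varphi_1$, it produces
$$V=h(Z)\in\{0,\dots,K-1\},\qquad X=x(u,V),\qquad Y=X+Z,\qquad \hat U=g(Y,V).$$
The help goes to the transmitter only if $g$ ignores $V$, and to the receiver only if $x$ ignores $V$. The *risk* of a scheme and the optimal *exponent* are
$$\epsilon=\sup_u\mathbb E|\hat U-u|^\alpha,\qquad \mathcal E(\alpha)=\limsup_{n\to\infty}-\frac1n\log\inf\epsilon .$$
The infimum is over schemes that obey a specified power constraint. We consider
$$\|x(u,v)\|^2\le nS\quad\text{for all }u,v, \tag{P}$$
and, for $s>0$,
$$\int\|x(u,h(z))\|^2\varphi_s(z)\,dz\le nS\quad\text{for all }u. \tag{P$_s$}$$
The per-codeword constraint (P) implies (P$_s$) for every $s$. The constraint printed in [1] is (P$_1$).

A function $E_a$ is an *achievable exponent without help* if, for each $R$ and infinitely many lengths $m$, there is an unassisted code with:

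- $M\ge e^{mR-o(m)}$ codewords, each of energy at most $mS$;
- maximal error probability $p\le e^{-mE_a(R)+o(m)}$.

Average error probability gives the same notion, by discarding the worse half of the codewords. Finally, write
$$C_0=\tfrac12\log(1+S),\qquad J(s)=\tfrac12(s-1-\log s),\qquad F(s)=\frac\alpha2\log\Big(1+\frac Ss\Big)+J(s).$$

### Statement

**Theorem 1.**

**(a)** *Let $E_a$ be any achievable exponent without help. With help to the transmitter only, or to the receiver only, and even under* (P),
$$\mathcal E(\alpha)\ \ge\ \alpha R_h+\sup_{0\le R\le C_0}\min\{\alpha R,\,E_a(R)\}.$$

**(b)** *Let $s>0$. Under* (P$_s$), *even with help to both ends,*
$$\mathcal E(\alpha)\ \le\ \alpha R_h+F(s).$$

The derivative $F'(s)$ has the sign of $(s-1)(s+S)-\alpha S$. So $F$ is smallest at
$$s^*=\tfrac12\Big(1-S+\sqrt{(1+S)^2+4\alpha S}\Big),$$
and $F(s^*)$ is exactly the quantity $\alpha C_0^*$ of [1]. Part (a) is Theorem IV.3 of Khina and Merhav [1], and part (b) at $s=s^*$ is the bound of their Theorem IV.1. (The statement of Theorem IV.3 attaches $E_a$ to the assisted channel. Its proof and corollaries use the unassisted channel, as we do.)

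The headline conclusion of [1] is that the bounds meet for small $\alpha$ and for large $R_h$ (Corollaries IV.3 and IV.4).

**Corollary 2.** *Under either* (P) *or* (P$_1$),
$$\lim_{\alpha\downarrow0}\frac{\mathcal E(\alpha)}{\alpha}=C_0+R_h,\qquad \lim_{R_h\to\infty}\frac{\mathcal E(\alpha)}{\alpha(C_0+R_h)}=1 .$$

*Proof.* Theorem 1 with $s=1$ gives $\alpha R_h\le\mathcal E(\alpha)\le\alpha(R_h+C_0)$, and hence the second limit. By the classical coding theorem, some $E_a(R)>0$ is achievable at each $R<C_0$ [9, §7.4]. So (a) gives $\mathcal E(\alpha)\ge\alpha(R_h+R)$ for all small $\alpha$, and hence the first limit. ∎

### Previous proofs

The only earlier proofs I know are those of [1], and both rest on theorems about assisted channel coding.

The lower bound invokes Merhav's scheme [2, Theorem 1]. That scheme quantizes a sub-block of the noise inside a large ball, counts lattice points in two balls, and bounds an overload probability. It then takes limits in the sub-block length and the radius. For receiver help, [1] remarks that a zero-error scheme of Lapidoth and Yan [4] can be used instead.

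The upper bound is a chain of three results. A Ziv–Zakai argument reduces estimation to channel coding. Merhav's weak sphere-packing bound [2, Theorem 2] reduces that, by a change of measure on a typical set, to a capacity converse. The capacity converse is due to Lapidoth and Marti [3].

### What is new

1. **A direct proof of Theorem 1.** Sections 2 and 3 are the whole proof. They use no coding theorem, typical set, lattice-point count or entropy inequality, and they give explicit bounds at every block length.
2. **A necessary correction.** The proof in [2] applies the capacity converse with noise variance $s$ and unchanged power, so it needs (P$_s$). Section 4 shows that Theorem IV.1 of [1] is *false* under (P$_1$) alone. We therefore prove it under the hypothesis its proof requires. Part (a) and Corollary 2 hold under the printed constraint.

Section 5 treats the companion upper bound for receiver help, which also needs a correction. We do not treat the message-informed helpers considered later in [1].

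**Credit for ideas.** Describing a single noise sample modulo $K$ is due to Lapidoth and Yan [4]; see also [5, 6]. We move the subtraction to the transmitter, as in Tomlinson–Harashima precoding [7]. Changing the noise variance comes from [2], and using the independence of input and noise given the help comes from [3]. Jensen's inequality with a change of measure is a standard device [8, §5.4].

## 2. The lower bound

**Lemma 3.** *Take an unassisted scheme of length $n-1$, energy at most $\gamma$ and risk $\epsilon_0$. For every $\delta>0$ there is a scheme of length $n$ with help to the transmitter only, energy always at most $\gamma+\delta^2$, and risk $K^{-\alpha}\epsilon_0$. The same holds with help to the receiver only.*

*Proof.* Write $Ku=j+t$ with $j\in\{0,\dots,K-1\}$ and $t\in[0,1)$. Let
$$V=\lfloor KZ_1/\delta\rfloor \bmod K,\qquad X_1=\frac\delta K\big((j-V)\bmod K\big)\in[0,\delta).$$
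Since $KX_1/\delta$ is an integer,
$$\lfloor KY_1/\delta\rfloor=KX_1/\delta+\lfloor KZ_1/\delta\rfloor\equiv (j-V)+V=j \pmod K .$$
So the receiver learns $j$ without error. If the help goes to the receiver instead, send $X_1=\delta j/K$; then $\lfloor KY_1/\delta\rfloor-V\equiv j \pmod K$.

Send $t$ over the other $n-1$ coordinates with the given scheme, obtaining an estimate $\hat t$. Put $\hat U=(j+\hat t)/K$. Then $\hat U-u=(\hat t-t)/K$. ∎

*Proof of Theorem 1(a).* Take an unassisted code of length $n-1$ with $M$ codewords and maximal error probability $p$. Send $w=\lfloor Mt\rfloor$ and estimate $t$ by $\hat w/M$. The estimation error is at most $1/M$ if $\hat w=w$, and at most $1$ otherwise. Lemma 3 with $\delta^2=S$ therefore gives a scheme that satisfies (P) and has
$$\epsilon\le K^{-\alpha}(M^{-\alpha}+p).$$
Now insert $M\ge e^{nR-o(n)}$ and $p\le e^{-nE_a(R)+o(n)}$. ∎

*Remark.* Lemma 3 holds for any integer $K\ge1$ and arbitrarily small $\delta$. It thus also supplies the error-free layer under a total energy constraint, for which [1, Appendix A] needs a separate analysis. It does so even with a fixed total help budget, an extension asked for in [1, §V-A].

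## 3. The upper bound

**Lemma 4.** *For every scheme satisfying* (P$_s$) *and every $\beta\in(0,1)$,*
$$-\log\epsilon\ \le\ \frac\alpha\beta\left[\log\frac{2K}{1-\beta}+\frac n2\log\Big(1+\frac Ss\Big)\right]+nJ(s).$$

Theorem 1(b) follows on dividing by $n$, letting $n\to\infty$, and then letting $\beta\uparrow1$.

*Proof.* Clipping the estimate to $[0,1]$ does not increase the risk, so assume that $g$ takes values in $[0,1]$. Run the scheme with a uniform parameter $U$ and independent noise $Z\sim\varphi_s$. All expectations below refer to this experiment. Put $D=|\hat U-U|\le1$.

Ignore values of $V$ that have probability zero, and set $m_v=\int_0^1x(u,v)\,du$. Then $\mathbb E[X\mid Z]=m_V$, so (P$_s$) gives
$$\mathbb E\|Y-m_V\|^2=\mathbb E\|X-m_V\|^2+\mathbb E\|Z\|^2\le n(S+s). \tag{1}$$

*The integral.* Consider
$$T=D^{-\beta}\,\frac{\varphi_{S+s}(Y-m_V)}{\varphi_s(Z)} .$$
In $\mathbb ET$, the denominator cancels the density of $Z$. Split the integral over $z$ according to $v=h(z)$, enlarge each piece to all of $\mathbb R^n$, and substitute $y=x(u,v)+z$. By Tonelli's theorem,
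$$\mathbb ET\le\sum_v\int_{\mathbb R^n}\varphi_{S+s}(y-m_v)\int_0^1|g(y,v)-u|^{-\beta}\,du\,dy\le\frac{2K}{1-\beta}. \tag{2}$$

*First use of Jensen's inequality.* We have $\mathbb E\log\varphi_s(Z)=-\frac n2\log(2\pi es)$. By (1), $\mathbb E\log\varphi_{S+s}(Y-m_V)\ge-\frac n2\log(2\pi e(S+s))$. Hence $\mathbb E\log T\le\log\mathbb ET$ and (2) give
$$\beta\,\mathbb E\log\frac1D\le\log\frac{2K}{1-\beta}+\frac n2\log\Big(1+\frac Ss\Big). \tag{3}$$
In particular, the nonnegative variable $\log(1/D)$ is integrable.

*Second use of Jensen's inequality.* The worst-case risk is at least the average risk, and the true noise density is $\varphi_1$. Therefore
$$\log\epsilon\ge\log\mathbb E\left[D^\alpha\frac{\varphi_1(Z)}{\varphi_s(Z)}\right]\ge\alpha\,\mathbb E\log D+\mathbb E\log\frac{\varphi_1(Z)}{\varphi_s(Z)}=-\alpha\,\mathbb E\log\frac1D-nJ(s). \tag{4}$$
Substitute (3) into (4). ∎

This completes the proof of Theorem 1. The remaining sections explain where the printed statements of [1] must be amended.

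## 4. The bound at $s^*$ fails under (P$_1$) alone

Under (P$_1$), the helper can flag rare noise vectors and the transmitter can answer with very large power. The same effect is familiar for channels with feedback [10]. We will use the Chernoff bound
$$\Pr(\|Z\|^2>ns)\le e^{-nJ(s)}\qquad(s>1,\ Z\sim\varphi_1). \tag{5}$$

**Proposition 5.** *Under* (P$_1$), *with help to the transmitter only and $S>1$,*
$$\liminf_{R_h\to\infty}\big(\mathcal E(\alpha)-\alpha R_h\big)\ge\alpha\log(\sqrt S-1).$$
*Consequently, for every $\alpha>0$ there are $S$ and $R_h$ with $\mathcal E(\alpha)>\alpha R_h+F(s^*)$. One example is $\alpha=2$, $S=100$, $R_h=5$.*

*Proof.* Define $\Delta$ by $e^{R_h}=\sqrt{2\pi e}\,(1/\Delta+2)$, and put $\rho=\sqrt S-1-2\Delta$. Take $R_h$ large enough that $0<2\Delta<\rho$. Let $Q(y)_i=\Delta\lfloor y_i/\Delta+\frac12\rfloor$ be rounding to the lattice $\Delta\mathbb Z^n$.

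Let $N(r)$ be the number of lattice points of norm at most $r\sqrt n$. Each rounding cell has circumradius $\Delta\sqrt n/2$, so comparing volumes gives
$$v_n\,(r/\Delta-\tfrac12)^n\le N(r)\le v_n\,(r/\Delta+\tfrac12)^n\qquad(r>\Delta/2).$$
Here $v_n=(2\pi e)^{n/2}e^{o(n)}$ is the volume of the ball of radius $\sqrt n$.

The codewords are the $M=N(\rho)-1$ nonzero lattice points $c$ of norm at most $\rho\sqrt n$. For large $n$, use the following scheme.

- The helper sends $Q(Z)$ if $\|Q(Z)\|\le(1+\Delta)\sqrt n$, and an alarm otherwise. This needs $N(1+\Delta)+1\le K$ symbols.
- The transmitter sends $c-Q(Z)$ if there is no alarm, and $nc$ if there is one.
- The receiver outputs $Q(Y)$ if $\|Y\|\le\sqrt{nS}$, and $Q(Y/n)$ otherwise.

An alarm implies $\|Z\|>(1+\Delta/2)\sqrt n$, so by (5) its probability $p_n$ is exponentially small. The expected energy is at most $n(\sqrt S-\Delta)^2+p_nn^3\rho^2\le nS$. Thus (P$_1$) holds.

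Without an alarm, $\|Y\|\le(\rho+\Delta/2)\sqrt n\le\sqrt{nS}$ and $Q(Y)=c$. With an alarm, suppose that $\|Z\|_\infty<n\Delta/2$. Then $Q(Y/n)=c$, and since $c\neq0$ we also have $\|Y\|>n\Delta/2>\sqrt{nS}$. So the error probability is at most $2ne^{-n^2\Delta^2/8}$.

Quantizing $u$ to $M$ levels gives $\epsilon\le M^{-\alpha}+2ne^{-n^2\Delta^2/8}$. Hence
$$\mathcal E(\alpha)\ge\alpha R_h+\alpha\log\frac{\sqrt S-1-5\Delta/2}{1+2\Delta}. \tag{6}$$
As $R_h\to\infty$ we have $\Delta\to0$, which proves the first claim. On the other hand,
$$F(s^*)\le F(1+\alpha)=\frac\alpha2\log(S+1+\alpha)-\frac12\big[(1+\alpha)\log(1+\alpha)-\alpha\big].$$
The bracket is positive and independent of $S$. So $F(s^*)<\alpha\log(\sqrt S-1)$ for large $S$.

In the numerical example, $\Delta<0.03$, and (6) gives $\mathcal E(2)>10+2\log8>14.15$. But $2R_h+F(s^*)\le10+F(3)<14$. ∎

These codes have superexponentially small error probability at rates above $R_h$. So the weak sphere-packing bound, as quoted in [1, Theorem III.3], also needs more than (P$_1$).

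## 5. Help to the receiver only

Here the input does not depend on the noise, so all our power constraints coincide. For $0<R\le C_0$, the unassisted sphere-packing exponent is
$$E_{sp}(R)=\min\Big\{J(s)+\tfrac12(1-a)^2S\ :\ a,s>0,\ \tfrac12\log(1+a^2S/s)=R\Big\}. \tag{7}$$
To match the closed form in [1], put $b=e^{2R}$ and $r=\sqrt{1+4b/(S(b-1))}$, and eliminate $s$. The objective is convex in $a$. It is minimized at $a=\frac{(b-1)(1+r)}{2b}$, where $s=\frac{r+1}{b(r-1)}$ and the value is $\frac12S(1-a)-\frac12\log s$. This is the expression in [1], with the rate shifted by $R_h$.

**Proposition 6.** *With help to the receiver only,*
$$\mathcal E(\alpha)\le\alpha R_h+\inf_{0<R\le C_0}\big[\alpha R+E_{sp}(R)\big].$$

*Proof.* Repeat Section 3 with noise $Z=W-(1-a)X$, where $W\sim\varphi_s$ is independent of $U$. Then $Y=aX+W$ and $\mathbb E\|Y\|^2\le n(a^2S+s)$. Take $T=D^{-\beta}\varphi_{a^2S+s}(Y)/\varphi_s(W)$.

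As in (2), $\mathbb ET\le2K/(1-\beta)$, so (3) holds with $a^2S$ in place of $S$. In (4), the likelihood ratio becomes $\varphi_1(Z)/\varphi_s(W)$. Its logarithm has mean at least $-n[J(s)+\frac12(1-a)^2S]$. Let $n\to\infty$, then $\beta\uparrow1$, and apply (7). ∎

This is the inequality derived in the proof sketch of [1, Theorem IV.2]. The *statement* of that theorem replaces the infimum by the smaller number $\alpha R^\times$, where $\alpha R^\times=E_{sp}(R^\times)$. That replacement is not valid.

**Proposition 7.** *For each $\alpha>0$ and all sufficiently large $S$, help to the receiver only achieves $\mathcal E(\alpha)>\alpha(R_h+R^\times)$.*

*Proof.* Put $r_1^2=2\alpha\log S$ and $r_2^2=2\alpha\log\log S$. A maximal $d\sqrt n$-separated subset of the ball of radius $\rho\sqrt n$ has at least $(\rho/d)^n$ points, because the balls of radius $d\sqrt n$ around its points cover that ball. Take two such codes, with $(\rho,d)=(\sqrt S/2,\,5r_1)$ and $(\rho,d)=(r_1,\,3r_2)$. Let their sizes be $M_1$ and $M_2$.

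Write $\lfloor M_1M_2u\rfloor=M_2w_1+w_2$ with $0\le w_2<M_2$. Send the sum of word $w_1$ of the first code and word $w_2$ of the second. For large $S$, its energy is at most $nS$.

Successive nearest-neighbour decoding recovers $w_1$ if $\|Z\|\le r_1\sqrt n$, and both indices if $\|Z\|\le r_2\sqrt n$. By (5), this unassisted scheme has risk at most
$$(M_1M_2)^{-\alpha}+M_1^{-\alpha}e^{-nJ(r_2^2)}+e^{-nJ(r_1^2)}\le3e^{-n\alpha R},\qquad R=\log\frac{\sqrt S}{30r_2}.$$
Here we used $J(r_1^2)\ge\alpha R$ and $J(r_2^2)\ge\alpha\log(r_1/(3r_2))$, both valid for large $S$. Lemma 3 now gives $\mathcal E(\alpha)\ge\alpha(R_h+R)$.

Taking $a=1$ in (7) shows that $E_{sp}(R)=O(\log\log S)$, which is less than $\alpha R$ for large $S$. Since $E_{sp}$ is decreasing, $R>R^\times$. ∎
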